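\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Null}{Null}

\title{Between Frostman's lemma and Maharam's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Frostman's lemma holds in every compact metric space and for every
gauge function, once measures are replaced by Maharam submeasures. For measures
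this fails, by an example of Davies and Rogers. The result follows from a
representation theorem for $\gs$-ideals defined by covers, in which no chain
condition is assumed. We also determine when measures suffice, and we answer a
question of Farah and Zapletal on the orthogonality of Maharam submeasures.
\end{abstract}

Farah and Zapletal \cite{FZ} proved that a definable c.c.c.\ $\gs$-ideal with a
weakly distributive quotient is the null ideal of a Maharam submeasure (see also
\cite{BJP,Ve}). They also showed that the Fubini theorem singles out the measures
among these submeasures. Talagrand \cite{Ta} later constructed a Maharam
submeasure that is not equivalent to any measure.

Many weakly distributive ideals of analysis are not c.c.c. Such an ideal cannot
be the null ideal of a single Maharam submeasure, but it may be an intersection
of such null ideals. The classical model is Frostman's lemma: a compact subset of
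$\mathbb R^n$ of positive Hausdorff measure $\HH^h$ carries a nonzero measure
$\mu$ with $\mu(E)\le h(\diam E)$ for all Borel sets $E$. Howroyd \cite{Ho}
proved a version for all compact metric spaces when $h$ is a doubling gauge.
Without a restriction on the space or the gauge the lemma is false. Davies and
Rogers \cite{DR} found a compact metric space of infinite $\HH^h$-measure on which
every finite Borel measure is concentrated on an $\HH^h$-null set.

We show that this failure disappears in the class of Maharam submeasures. The
natural setting is the class of \emph{cover ideals}, defined below. It contains
the ideals of sets of $\gs$-finite Hausdorff measure in compact metric spaces,
and the $\gs$-ideals generated by $\gs$-compact families of compact subsets of
$2^\gw$.

\begin{theorem}\label{main}
Let $I$ be a cover ideal on a Polish space $X$ and let $A\subseteq X$ be analytic.
The following are equivalent:
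\begin{itemize}
\item $A\notin I$;
\item some nonzero Maharam submeasure is concentrated on a compact subset of $A$
and vanishes on $I$.
\end{itemize}
The submeasure can always be chosen to be the image of Talagrand's submeasure
under a Borel map.
\end{theorem}

So one c.c.c.\ weakly distributive forcing adds, for every proper cover ideal, a
point outside all ground model Borel sets in that ideal.

\begin{corollary}\label{frostman}
Let $X$ be a compact metric space, $h$ a gauge, and $A\subseteq X$ analytic.
The following are equivalent:
\begin{enumerate}
\item $\HH^h(A)>0$;
\item there is a nonzero Maharam submeasure $\theta$, concentrated on a compact
subset of $A$, such that $\theta(E)\le h(\diam E)$ for every Borel set $E$.
\end{enumerate}
If $A$ is not $\gs$-finite for $\HH^h$, then $\theta$ can be chosen to vanish on
all $\gs$-finite Borel sets.
\end{corollary}

On the space of Davies and Rogers such a $\theta$ dominates no nonzero measure.
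Hence Corollary~\ref{frostman} implies the negative solution of Maharam's problem.
It is not a new proof of that solution, since we use Talagrand's theorem.

The next result says when a measure can be used. It removes the chain condition
from the characterization of random forcing in \cite[Corollary 0.2]{FZ}, for
ideals in which compact sets are dense. Its proof is a minimax argument of the
kind used by Christensen \cite{Ch} and Howroyd \cite{Ho}.

\begin{theorem}\label{polar}
Let $I$ be a $\gs$-ideal on $2^\gw$ whose compact members form an analytic set,
and let $K\subseteq 2^\gw$ be compact and nonempty. Exactly one of the following
holds:
\begin{enumerate}
\item some Borel probability measure on $K$ vanishes on $I$;
\item there is a Borel set $D\subseteq K\times[0,1]$ such that every $D_x$ has
Lebesgue measure one and every $D^t$ belongs to $I$.
\end{enumerate}
\end{theorem}

Finally we answer the question left open after Corollary 3.1 of \cite{FZ}.

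\begin{theorem}\label{orth}
If $\phi$ and $\psi$ are diffuse Maharam submeasures on $2^\gw$ and one of them is
pathological, then $\Null(\phi)\perp\Null(\psi)$.
\end{theorem}

We do not obtain the conclusion of Theorem~\ref{main} for all definable weakly
distributive ideals, and we do not settle the question of Solecki at the end of
\cite{FZ}. Both problems are discussed in the last section.

\subsubsection*{Terminology}
A \emph{Maharam submeasure} on a Polish space is a finite, monotone, subadditive
function $\theta$ on the Borel sets such that $\theta(B_n)\to0$ whenever the sets
$B_n$ decrease to $\emptyset$. Such a function is countably subadditive and
satisfies $\theta(\limsup_nB_n)\ge\limsup_n\theta(B_n)$. If
$\sum_n\theta(B_n)<\infty$, then $\limsup_nB_n$ is null. We call $\theta$
\emph{diffuse} if points are null, and \emph{pathological} if it dominates no
nonzero finitely additive measure. It \emph{vanishes on} $I$ if all Borel sets in
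$I$ are null. The ideal of null sets is $\Null(\theta)$.

Let $\varphi\colon\mathcal P(\gw)\to[0,\infty]$ be a lower semicontinuous
submeasure. That is, $\varphi$ is monotone and subadditive,
$\varphi(\emptyset)=0$, and $\varphi(a)=\sup_n\varphi(a\cap n)$. Let $V_i$
$(i\in\gw)$ be Borel subsets of a Polish space $X$, and write
$V(a)=\bigcup_{i\in a}V_i$. A set $S\subseteq X$ is \emph{$\varphi$-finite} if
there is $k\in\gw$ such that
\[
\text{for every $n$ there is $a\subseteq\gw\setminus n$ with $\varphi(a)\le k$ and
$S\subseteq V(a)$.}
\]
Every such set is contained in a $\varphi$-finite Borel set. A \emph{cover ideal}
is the $\gs$-ideal generated by the $\varphi$-finite sets, for some $\varphi$ and
some sequence $(V_i)$.

A \emph{gauge} is a continuous nondecreasing function
$h\colon[0,\infty)\to[0,\infty)$ that vanishes at $0$ and nowhere else. The
Hausdorff measure and Hausdorff content of $h$ are $\HH^h$ and $\HH^h_\infty$.
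They have the same null sets.

As in \cite{FZ}, $P_I$ is the poset of $I$-positive Borel sets. We write
$I\perp J$ if there is a Borel set $B$ in the plane such that every $B_x$ is in
$J$ and the complement of every $B^y$ is in $I$. This relation is symmetric.
References to numbered statements of \cite{FZ} follow the arXiv version.

\section{The proof of Theorem~\ref{main}}

The second clause of the theorem clearly implies the first. The converse has two
ingredients. The first is a property of Talagrand's submeasure. Let
$T=\prod_{t\ge1}\{1,\dots,2^t\}$.

\begin{fact}[Talagrand \cite{Ta}]\label{talagrand}
There are a nonzero Maharam submeasure $\nu$ on $T$ and integers $N(k)$, $k\ge1$,
such that
\[
\nu\{z\in T: z_t\ne\tau_t\text{ for all }t\in J\}\le2^{-k}
\]
whenever $|J|=N(k)$ and $\tau_t\in\{1,\dots,2^t\}$ for $t\in J$.
\end{fact}

In \cite{Ta} these sets belong to the class $\mathcal D_k$ with weight $2^{-k}$,
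and $\nu$ is an exhaustive submeasure on the clopen algebra dominated by
$\varphi_{\mathcal D}$. The passage to Borel sets is standard. The metric
completion of the clopen algebra is a Maharam algebra, and the canonical map into
it extends to a $\gs$-homomorphism on the Borel sets of $T$.

Put $\ell_j=N(j+1)$. The next lemma says that $\nu$ adds slaloms. What matters is
that their widths $\ell_j$ do not depend on the sets $R_j$.

\begin{lemma}\label{slalom}
Let $R_j$ $(j\in\gw)$ be nonempty finite sets. There are continuous maps
$\gs_j\colon T\to[R_j]^{\le\ell_j}$ such that for every $r\in\prod_jR_j$, for
$\nu$-almost every $z$, we have $r_j\in\gs_j(z)$ for all but finitely many $j$.
\end{lemma}

\begin{proof}
Choose a set $J_j$ of $\ell_j$ integers $t\ge1$ with $2^t\ge|R_j|$, and
surjections $e_{j,t}\colon\{1,\dots,2^t\}\to R_j$ for $t\in J_j$. Let
$\gs_j(z)=\{e_{j,t}(z_t):t\in J_j\}$. Given $r_j$, choose $\tau_t$ with
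$e_{j,t}(\tau_t)=r_j$. If $r_j\notin\gs_j(z)$, then $z_t\ne\tau_t$ for all
$t\in J_j$. So this event has submeasure at most $2^{-j-1}$, and these bounds are
summable.
\end{proof}

The second ingredient is a compactness argument. It is modelled on the increasing
sets lemma of Davies \cite{Da}. The part of a cover that escapes to infinity
covers only a $\varphi$-finite set, so modulo $I$ nothing is lost in the limit.
Fix $\varphi$, $(V_i)$ and the associated ideal $I$.

\begin{lemma}\label{limit}
Suppose that the sets $S_m$ increase to $S$, that $a_m\to a$ in $2^\gw$, and that
$\sup_m\varphi(a_m)<\infty$. If $S_m\setminus V(a_m)\in I$ for all $m$, then
$S\setminus V(a)\in I$.
\end{lemma}

\begin{proof}
Let $Z=\bigcup_m(S_m\setminus V(a_m))$, so that $Z\in I$. It suffices to show that
$R=S_l\setminus(V(a)\cup Z)$ is $\varphi$-finite for every $l$. Given $n$, take
$m\ge l$ with $a_m\cap n=a\cap n$. Then $R$ is contained in $V(a_m)$ and is
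disjoint from $V(a_m\cap n)$. Hence $R\subseteq V(a_m\setminus n)$, and
$\varphi(a_m\setminus n)$ is bounded independently of $n$.
\end{proof}

Call a set $S$ \emph{$(n,k)$-large} if $S\setminus V(a)\notin I$ for every
$a\subseteq\gw\setminus n$ with $\varphi(a)\le k$. Large sets are nonempty.

\begin{lemma}\label{step}
\begin{enumerate}
\item If $S\notin I$ and $k\in\gw$, then $S$ is $(n,k)$-large for some $n$.
\item Suppose that the sets $S_m$ increase to an $(n,k)$-large set $S$, and let
$k'\in\gw$. Then for all sufficiently large $m$ and every $b\subseteq[n,m)$ with
$\varphi(b)\le k$, the set $S_m\setminus V(b)$ is $(m,k')$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, there are $a_n\subseteq\gw\setminus n$ with $\varphi(a_n)\le k$ and
$S\setminus V(a_n)\in I$. Since $a_n\to\emptyset$, Lemma~\ref{limit} gives
$S\in I$.

If (2) fails, then for infinitely many $m$ there are $b_m\subseteq[n,m)$ and
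$d_m\subseteq\gw\setminus m$ such that
\[
\varphi(b_m)\le k,\qquad\varphi(d_m)\le k',\qquad
S_m\setminus V(b_m\cup d_m)\in I.
\]
Pass to a subsequence along which $b_m$ converges to some $b$. Then
$b\subseteq\gw\setminus n$, and $\varphi(b)\le k$ by lower semicontinuity. The sets
$b_m\cup d_m$ also converge to $b$. By Lemma~\ref{limit} we have
$S\setminus V(b)\in I$, so $S$ is not $(n,k)$-large.
\end{proof}

Now let $A\notin I$ be analytic. Refine the Polish topology of $X$, keeping the
same Borel sets, so that all $V_i$ are open. Fix a surjection
$f\colon\gw^\gw\to A$ that is continuous in the finer topology, and put
$k_j=j^2\ell_j$.

We choose integers $n_0<n_1<\cdots$ by recursion. Once $n_{i+1}$ is chosen, let
\[
B_i=\{b\subseteq[n_i,n_{i+1}):\varphi(b)\le k_i\}.
\]
For $s=(b_0,\dots,b_{j-1})\in\prod_{i<j}B_i$ define the closed set
\[
F_s=\{w\in\gw^\gw: w(i)\le n_{i+1}\text{ and }f(w)\notin V(b_i)
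\text{ for all }i<j\}.
\]
The inductive requirement is:
\begin{equation}\label{ind}
f[F_s]\text{ is $(n_j,k_j)$-large for every }s\in\textstyle\prod_{i<j}B_i.
\end{equation}
For $j=0$ we have $f[F_\emptyset]=A$, and Lemma~\ref{step}(1) provides $n_0$.
Suppose that \eqref{ind} holds for $j$. For each of the finitely many $s$ apply
Lemma~\ref{step}(2) with $k'=k_{j+1}$ and
\[
S_m=f[\{w\in F_s:w(j)\le m\}].
\]
Let $n_{j+1}>n_j$ be a value of $m$ that works for all $s$. For $b\in B_j$ we have
$f[F_{s^\frown b}]=S_{n_{j+1}}\setminus V(b)$, so \eqref{ind} holds for $j+1$.

Let $C=\{w: w(i)\le n_{i+1}\text{ for all }i\}$, a compact set. For
$\vec b\in\prod_jB_j$ put $F_{\vec b}=\bigcap_jF_{\vec b\restriction j}$, a subset
of $C$. This set is nonempty. Indeed, by \eqref{ind} we can pick
$w_j\in F_{\vec b\restriction j}$. Each coordinate of $w_j$ is eventually bounded,
so a subsequence converges, and its limit lies in every
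$F_{\vec b\restriction j}$. The set $\{(\vec b,w):w\in F_{\vec b}\}$ is closed in
the compact space $\prod_jB_j\times C$. Therefore the lexicographically least
element $w(\vec b)$ of $F_{\vec b}$ is a Borel function of $\vec b$.

Apply Lemma~\ref{slalom} to the sets
\[
R_j=\{b\subseteq[n_j,n_{j+1}):\varphi(b)\le j^2\}.
\]
Put $b_j(z)=\bigcup\gs_j(z)$. Since $\varphi(b_j(z))\le\ell_jj^2$, we have
$b_j(z)\in B_j$. Define a Borel map $g\colon T\to f[C]$ by
\[
g(z)=f\bigl(w(b_0(z),b_1(z),\dots)\bigr).
\]
By construction,
\begin{equation}\label{avoid}
g(z)\notin V(b_j(z))\quad\text{for all $z$ and all $j$.}
\end{equation}
The function $\theta(E)=\nu(g^{-1}(E))$ is a nonzero Maharam submeasure. It is
concentrated on $f[C]\subseteq A$, which is compact in both topologies.

It remains to show that $\theta(S)=0$ for every $\varphi$-finite Borel set $S$.
Fix $k$ and sets $a_i\subseteq\gw\setminus n_i$ with $\varphi(a_i)\le k$ and
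$S\subseteq V(a_i)$. For $j>k$ let
\[
r_j=(a_0\cup\dots\cup a_j)\cap[n_j,n_{j+1}),
\]
and let $r_j=\emptyset$ for $j\le k$. For $j>k$ we have
$\varphi(r_j)\le(j+1)k\le j^2$, so $r_j\in R_j$ for all $j$. By
Lemma~\ref{slalom}, for $\nu$-almost every $z$ there is $i>k$ such that
$r_j\subseteq b_j(z)$ for all $j\ge i$. For such $z$ and $i$,
\[
a_i\subseteq\bigcup_{j\ge i}r_j\subseteq\bigcup_{j\ge i}b_j(z).
\]
By \eqref{avoid} we get $g(z)\notin V(a_i)$, and so $g(z)\notin S$. This proves
Theorem~\ref{main}.

\section{Hausdorff measures}

Throughout this section $X$ is a compact metric space and $h$ is a gauge.

\begin{lemma}\label{hcover}
The sets that are $\gs$-finite for $\HH^h$ form a cover ideal.
\end{lemma}

\begin{proof}
For $m\in\gw$ choose $\eta_m\in(0,2^{-m}]$ such that $h(t+2\eta_m)\le2h(t)$ for all
$t\in[2^{-m-1},2^{-m}]$. Let $\OO_m$ be a finite open cover of $X$ by sets of
diameter at most $\eta_m$. Let $\VV_m$ consist of those unions of members of
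$\OO_m$ that have diameter at most $3\cdot2^{-m}$. List the members of $\VV_0$,
then those of $\VV_1$, and so on, as $V_0,V_1,\dots$. Put
$\varphi(a)=\sum_{i\in a}h(\diam V_i)$.

Since $\diam V_i\to0$, every $\varphi$-finite set has finite $\HH^h$-measure.

Conversely, suppose $\HH^h(S)<k$ and fix $n$. Choose $m_0$ such that the families
$\VV_m$ with $m\ge m_0$ are listed after position $n$. Cover $S$ by nonempty sets
$E_p$ of diameter at most $2^{-m_0}$ with $\sum_ph(\diam E_p)<k$. If
$\diam E_p\in(2^{-m-1},2^{-m}]$, replace $E_p$ by the union of the members of
$\OO_m$ that meet it. This set is in $\VV_m$, and its weight is at most
$2h(\diam E_p)$. The sets $E_p$ that are singletons can be covered by members of
$\bigcup_{m\ge m_0}\OO_m$ of total weight at most $1$. We obtain
$a\subseteq\gw\setminus n$ with $S\subseteq V(a)$ and $\varphi(a)\le2k+1$.
\end{proof}

\begin{lemma}\label{convolve}
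Let $\theta_0$ be a Maharam submeasure on $X$ that vanishes on $\HH^h$-null sets.
Then there is a Maharam submeasure $\theta\le\theta_0$ with the same null sets as
$\theta_0$ such that $\theta(E)\le h(\diam E)$ for every Borel set $E$.
\end{lemma}

\begin{proof}
Define
\[
\theta(E)=\inf\{\theta_0(E\setminus Y)+\HH^h_\infty(Y):Y\text{ is Borel}\}.
\]
This function is monotone and subadditive. Taking $Y=\emptyset$ gives
$\theta\le\theta_0$, so $\theta$ is a Maharam submeasure. Taking $Y=E$ gives
$\theta(E)\le h(\diam E)$.

Suppose $\theta(E)=0$. Choose $Y_n$ with
$\theta_0(E\setminus Y_n)+\HH^h_\infty(Y_n)<2^{-n}$. The set $Y=\limsup_nY_n$ is
$\HH^h$-null, hence $\theta_0$-null. The set $E\setminus Y$ is contained in
$\limsup_n(E\setminus Y_n)$, which is also $\theta_0$-null. So $\theta_0(E)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{frostman}]
Assume (2), and let $K\subseteq A$ be a compact set carrying $\theta$. Countable
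subadditivity gives $0<\theta(K)\le\HH^h_\infty(K)$, so (1) holds.

Assume (1). If $A$ is not $\gs$-finite, then Lemma~\ref{hcover} and
Theorem~\ref{main} give a nonzero Maharam submeasure $\theta_0$ that is
concentrated on a compact subset of $A$ and vanishes on all $\gs$-finite Borel
sets.

If $A$ is $\gs$-finite, there is a Borel set $B$ with $\HH^h(B)<\infty$ and
$\HH^h(A\cap B)>0$. Analytic sets are measurable for finite Borel measures, so
there is a compact $K\subseteq A\cap B$ with $\HH^h(K)>0$. Let $\theta_0$ be the
restriction of $\HH^h$ to $K$.

In both cases Lemma~\ref{convolve} gives the required $\theta$.
\end{proof}

\section{Fubini without the chain condition}

We need the following theorem of Kechris, Louveau and Woodin.

\begin{fact}[\cite{KLW}]\label{klw}
An analytic $\gs$-ideal of compact subsets of a compact metrizable space is a
$G_\delta$ subset of the hyperspace.
\end{fact}

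\begin{proof}[Proof of Theorem~\ref{polar}]
The two clauses are incompatible by Fubini's theorem. Suppose that (1) fails.

Every probability measure $\mu$ on $K$ is then concentrated on a set in $I$.
Otherwise we could take a Borel set in $I$ of maximal $\mu$-measure, and the
normalized restriction of $\mu$ to its complement would satisfy (1). Hence there
are compact sets in $I$ of $\mu$-measure arbitrarily close to $1$.

By Fact~\ref{klw}, the compact members of $I$ form the intersection of a
decreasing sequence of open families $\UU_n$. We may assume that each $\UU_n$ is
closed under taking compact subsets. Indeed, the compact sets having a compact
subset outside $\UU_n$ form a closed family disjoint from $I$, and we can remove
them.

Fix $n$. Every compact set in $I$ has a clopen neighborhood in $\UU_n$. So for
each $\mu$ there is a clopen $W\in\UU_n$ with $\mu(W)>1-2^{-n}$. This is an open
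condition on $\mu$. By compactness of the space of probability measures on $K$,
finitely many sets $W$ serve for all $\mu$. By the finite minimax theorem there is
a probability distribution on these sets such that every $x\in K$ lies in the
random set with probability at least $1-2^{-n}$.

Realize this distribution by a Borel function $t\mapsto W_n(t)$ on $[0,1]$, and
let
\[
D=\{(x,t)\in K\times[0,1]:x\in W_n(t)\text{ for all but finitely many }n\}.
\]
Every $D_x$ has measure one by the Borel--Cantelli lemma. For each $t$ and $m$,
the compact set $\bigcap_{n\ge m}W_n(t)$ belongs to every $\UU_n$, and so to $I$.
Hence $D^t\in I$.
\end{proof}

In particular, suppose that $I$ is analytic on $G_\delta$ in the sense of
\cite{FZ} and that compact sets are dense in $P_I$. Then $I$ is an intersection of
null ideals of measures if and only if clause (2) fails for every compact
$K\notin I$.

\section{Orthogonality}

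We use a theorem of Kalton and Roberts \cite{KR}, in the form given in
\cite[Lemma 2.4]{FZ}.

\begin{fact}\label{kr}
There is a constant $c>0$ such that for every pathological submeasure $\psi$ on
the Borel subsets of a Borel set $U$ and every $n$, there are $n$ disjoint Borel
subsets of $U$, each of submeasure at least $c\psi(U)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{orth}]
By symmetry we may assume that $\psi$ is pathological. Since $\phi$ is diffuse,
compactness gives for each $n$ a finite clopen partition $(P^n_i)_i$ of $2^\gw$
with $\phi(P^n_i)\le2^{-n}$.

Let $U$ be clopen. The restriction of $\psi$ to $U$ is pathological, so for each
$n$ there are disjoint Borel sets $Q^n_i\subseteq U$, one for each $P^n_i$, with
$\psi(Q^n_i)\ge c\psi(U)$. As in \cite[Lemma 2.5]{FZ}, put
\[
C(U)=\limsup_n\bigcup_iP^n_i\times Q^n_i.
\]
Every vertical section of $C(U)$ is a subset of $U$ of $\psi$-submeasure at least
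$c\psi(U)$. Every horizontal section is $\phi$-null.

Let $C$ be the union of the sets $C(U)$ over all clopen $U$. Its horizontal
sections are $\phi$-null. We claim that $H=2^\gw\setminus C_x$ is $\psi$-null for
every $x$.

The Borel sets that can be approximated in $\psi$ by clopen sets form a
$\gs$-algebra. So for $\e>0$ there is a clopen $U$ with
$\psi(U\triangle H)\le\e$. Then
\[
c\psi(U)\le\psi(U\cap C_x)=\psi(U\setminus H)\le\e,
\]
and therefore $\psi(H)\le\e+\e/c$. This proves the claim. The complement of $C$
witnesses $\Null(\phi)\perp\Null(\psi)$.
\end{proof}

As a consequence, non-commutation in \cite[Theorem 3.3]{FZ} can be strengthened to
orthogonality.

\begin{corollary}
Let $I$ and $J$ be c.c.c.\ $\gs$-ideals on $2^\gw$ that are analytic on $G_\delta$
and contain all singletons. Then $I\perp J$, unless there are conditions below
which $P_I$ and $P_J$ are both Cohen forcing or both random forcing.
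\end{corollary}

\begin{proof}
By \cite[Theorem 0.1 and Lemma 2.2]{FZ}, for each of the two ideals the space
splits into at most three Borel pieces. On the first the ideal is the null ideal
of a measure. On the second it is the null ideal of a pathological Maharam
submeasure. On the third the quotient is nowhere weakly distributive.

It suffices to prove orthogonality on each product of two positive pieces, since
the union of the witnesses is then a witness. Two pieces of the first kind are
excluded by the hypothesis. If at least one piece is of the third kind, use
\cite[Lemmas 3.4 and 3.6]{FZ}. The remaining cases are covered by
Theorem~\ref{orth}.
\end{proof}

\section{Concluding remarks}

We record two more applications of Theorem~\ref{main}.

\begin{corollary}
Let $I$ be the $\gs$-ideal on $2^\gw$ generated by a $\gs$-compact family of
compact sets. Then every analytic set not in $I$ carries a nonzero Maharam
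submeasure that vanishes on $I$.
\end{corollary}

\begin{proof}
Write the family as $\bigcup_k\KK_k$ with each $\KK_k$ compact and nonempty. Let
$[L]_n$ be the union of the cylinders of length $n$ that meet $L$. List, in order
of $n$, the finitely many sets $[L]_n$ with $L\in\KK_k$ and $k\le n$, giving each
the weight $k+1$. Let $\varphi$ be the sum of the weights. Every member of the
family is $\varphi$-finite.

Conversely, let $S$ be a nonempty set that is $\varphi$-finite with constant $r$.
For every $n$, it is covered by $r$ sets of the form $[L]_m$ with $m\ge n$ and
$L\in\bigcup_{k<r}\KK_k$. Passing to limits in the hyperspace, $S$ is covered by
$r$ members of the family. So $I$ is a cover ideal.
\end{proof}

Laflamme \cite{La} showed that every $F_\gs$ ideal on $\gw$ can be diagonalized by
a weakly distributive forcing. One c.c.c.\ forcing does this for all of them.

\begin{corollary}
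Let $\mathcal J$ be a proper $F_\gs$ ideal on $\gw$ containing the finite sets.
Talagrand's algebra adds an infinite set that is almost disjoint from every ground
model member of $\mathcal J$.
\end{corollary}

\begin{proof}
By Mazur's theorem \cite{Ma}, $\mathcal J=\{a:\varphi(a)<\infty\}$ for a lower
semicontinuous submeasure $\varphi$. Let $X=[\gw]^\gw$ and $V_i=\{x:i\in x\}$. For
$a\in\mathcal J$ the set $\{x:x\cap a\text{ is infinite}\}$ is $\varphi$-finite.
By Theorem~\ref{main} it suffices to show that $X$ is not covered by
$\varphi$-finite sets $S_0,S_1,\dots$.

Recursively choose $a_l\in\mathcal J$ with $S_l\subseteq V(a_l)$ and with all
elements of $a_l$ above $i_0,\dots,i_{l-1}$. Then choose $i_l$ above
$i_0,\dots,i_{l-1}$ and outside $a_0\cup\dots\cup a_l$. The set $\{i_l:l\in\gw\}$
is disjoint from every $a_l$, so it lies in no $S_l$.
\end{proof}

In Corollary~\ref{frostman} positive measure was enough, because Hausdorff measure
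is additive. For general covers the hypothesis of Theorem~\ref{main} cannot be
weakened in this way.

\begin{example}
Let $\varphi(a)=\sum_{i\in a}1/(i+1)$, let $X=\{x\subseteq\gw:\varphi(x)\le1\}$,
and let $V_i=\{x\in X:i\notin x\}$. Call a set null if it is covered by sets
$V(a)$ with $\varphi(a)$ arbitrarily small. Then $X$ is not null, since
$a\notin V(a)$ whenever $\varphi(a)\le1$.

Suppose that a Maharam submeasure $\theta$ with $\theta(X)=1$ vanishes on the null
sets. There is $\delta>0$ such that $\theta(V(a))\le1/2$ whenever
$\varphi(a)\le\delta$. Otherwise a set of the form $\limsup_nV(a_n)$ with
$\varphi(a_n)\le2^{-n}$ would be null and of submeasure at least $1/2$.

Choose disjoint finite sets $a_n$ with $\delta/2\le\varphi(a_n)\le\delta$. The sets
$X\setminus V(a_n)=\{x\in X:a_n\subseteq x\}$ have submeasure at least $1/2$. But
each point of $X$ lies in at most $2/\delta$ of them, a contradiction.
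\end{example}

The general form of the problem remains open.

\begin{question}
Let $I$ be a $\gs$-ideal that is analytic on $G_\delta$, and suppose that $P_I$ is
proper and weakly distributive. Does every $I$-positive Borel set carry a nonzero
Maharam submeasure that vanishes on $I$? Does every nonzero subadditive Choquet
capacity dominate a nonzero Maharam submeasure?
\end{question}

If $I$ is c.c.c., the conclusion of the first question makes $I$ the null ideal of
a single Maharam submeasure. So a positive answer under the weaker assumption that
compact sets are dense in $P_I$ would also answer Solecki's question
\cite[Question 4.2]{FZ}.

\end{document}
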